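# Asymptotic Enumeration of Orchard Networks with Linearly Many Reticulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orchard networks are the phylogenetic networks that arise from trees by adding horizontal transfer arcs. They contain the tree-child networks. Their number, for $n$ leaves and $k$ reticulations, has so far been known asymptotically only for $k=o(\sqrt n)$, where the two classes essentially coincide. We find a four-term recurrence for orchard networks and use it to determine their first-order asymptotics, with an explicit constant, uniformly from $k$ of order $\sqrt n$ up to any fixed multiple of $n$. The formula involves all zeros of the Airy function at the lower end of this range and a single stretched exponential above it. As consequences, we obtain the limiting probability that a random orchard network is tree-child and a central limit theorem for its number of cherries.

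## 1 Introduction and Results

When lineages exchange genetic material, their history is described by a phylogenetic network instead of a tree. For each class of networks used as a model, one wants to know how large it is and what a typical member looks like.

These questions are best understood for *tree-child networks*, in which every non-leaf node has a child that is not a reticulation. After first bounds in [12], their order of growth was found in [6]. Chang, Fuchs, Liu, Wallner and Yu [3] extended this to reticulations of higher in-degree and proved limit laws for shape parameters. The recurrence conjectured by Pons and Batle was established in [10], and the constant missing from [6] was recently found by Pons Viver [13] and by Maciá and Stufler [11].

This paper treats the larger class of *orchard networks*, introduced in [5, 9]. They are exactly the networks that can be drawn as a tree with additional horizontal arcs [8], which makes them a natural model for horizontal gene transfer. Much less is known about their number.

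- Cardona, Ribas and Pons [2] generated them for small parameters.
- Batle [1] proved that their generating function is rational for each fixed number of leaves, and conjectured its denominator.
- For $k=o(\sqrt n)$, Yu and Zhang [15] showed that almost all networks with $n$ leaves and $k$ reticulations are tree-child. This settles that range for every intermediate class.

As far as we know, not even the exponential growth rate has been determined when $k$ is proportional to $n$. We give the first-order asymptotics in all of the remaining range $k=\mathcal O(n)$. We begin with the definitions.

**Definition 1.1 (Network).** A *network* is a simple directed acyclic graph with one root (in-degree 0, out-degree 1) and bijectively labeled leaves (in-degree 1, out-degree 0). All other nodes are *tree nodes* (in-degree 1, out-degree 2) or *reticulations* (in-degree 2, out-degree 1). Networks are identified up to label-preserving isomorphism.

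**Definition 1.2 (Orchard network).** Two leaves with the same parent form a *cherry*. It is reduced by deleting one of them and suppressing the parent. A pair $(a,b)$ of leaves is a *reticulated cherry* if the parent of $a$ is a reticulation and is a child of the parent of $b$. It is reduced by deleting the arc between the two parents and suppressing both. Pairs of either kind are called *reducible*. A network is *orchard* if some sequence of reductions turns it into the network with a single arc.

Every tree-child network is orchard, and reducing any reducible pair of an orchard network gives an orchard network [5, 9].

Let $\mathrm{OR}_{n,k}$ be the number of orchard networks with leaves $1,\dots,n$ and $k$ reticulations, and set $\mathrm{OR}_n(v)=\sum_k\mathrm{OR}_{n,k}v^k$. Our first result computes $\mathrm{OR}_{n,k}$ with $\mathcal O(n^2(k+1))$ arithmetic operations.

**Theorem 1.3.** *Define power series $W(A,P)$ in $v$ by $W(0,1)=1$, by $W(0,P)=0$ for $P\ne1$, by $W(A,P)=0$ for $P<0$, and, for $A\ge1$ and $P\ge0$, by*
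$$
\begin{aligned}
W(A,P)={}&W(A-1,P+1)+P\,W(A,P-1)\\
&+2vP\,W(A+1,P-1)-\tfrac32vP(P-1)\,W(A+1,P-2).
\end{aligned}\tag{1}
$$
*Then $\mathrm{OR}_n(v)=W(n,0)$.*

To state the asymptotic result, we need some functions of a parameter $\eta\in(0,1/4)$:
$$
\theta=\frac{\eta(1-2\eta)^2}{2(1-3\eta)},\qquad
\rho=\frac{(1-2\eta)^2(1-4\eta)}{2(1-3\eta)^2},\qquad
p=\frac{2\eta}{1-4\eta},\qquad D=1-6\eta+12\eta^2 .
$$
Since $\theta'=(1-2\eta)D/(2(1-3\eta)^2)$, the function $\theta$ increases from $0$ to $1/8$. Hence the average
$$
\kappa=\frac1\theta\int_0^\eta p\,\mathrm d\theta
=\frac1\theta\left(\frac{\eta^2(1-2\eta)}{2(1-3\eta)}-\frac{\eta}{6(1-3\eta)}+\frac{\log(1-3\eta)}9-\frac{\log(1-4\eta)}8\right)
$$
increases from $0$ to $\infty$, and $\kappa<p$. Finally, put
$$
J=2^{-1/3}\int_0^\eta\frac{D(y)^{2/3}\,\mathrm dy}{(1-3y)^{4/3}(1-4y)},\qquad
\Xi=\frac{\eta(1-2\eta)^{1/2}(1-3\eta)^{1/3}}{(1-4\eta)D^{1/6}\sqrt{p-\kappa}} .
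$$
Let $0>a_1>a_2>\cdots$ be the zeros of the Airy function $\operatorname{Ai}$. The following is our main result.

**Theorem 1.4.** *Fix $\delta>0$, and define $\eta$ by $\kappa(\eta)=k/n$. As $n\to\infty$, uniformly for $\delta\sqrt n\le k\le n/\delta$,*
$$
\mathrm{OR}_{n,k}\sim\frac{\Xi}{n}\left(\frac ne\right)^{n+k}\rho^{-n}\,\theta^{-k}\sum_{j\ge1}\exp\left(a_jJ\,(n/\theta)^{1/3}\right).
$$
*If $k/\sqrt n\to\infty$, the sum can be replaced by its first term.*

For example,
$$
\mathrm{OR}_{n,n}\sim C\,n^{2n-1}\gamma^ne^{a_1bn^{1/3}},\qquad C\approx0.82,\quad\gamma\approx10.32,\quad b\approx1.42 .
$$
For tree-child networks, the number corresponding to $\gamma$ is $12/e^2\approx1.62$ [6].

We next turn to networks chosen uniformly from the $\mathrm{OR}_{n,k}$ possibilities.

**Corollary 1.5.** *If $k/\sqrt n\to x\in(0,\infty)$, then*
$$
\mathrm{OR}_{n,k}\sim(2n-3)!!\,\frac{(2n^2)^k}{k!}\cdot2\sqrt\pi\,x\,e^{5x^2/3}\sum_{j\ge1}e^{a_jx^{2/3}},
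$$
*and the probability that a random orchard network is tree-child tends to $e^{-2x^2}$.*

The conclusion of [3] asks for distributional results on cherries in tree-child networks. For orchard networks we have the following.

**Theorem 1.6.** *In the range of Theorem 1.4, let $C_{n,k}$ be the number of cherries of a random orchard network. Then*
$$
\frac{C_{n,k}-\rho n/2}{\sigma\sqrt n}\xrightarrow{\ \mathcal L\ }N(0,1),\qquad
\sigma^2=\frac\rho2-\frac{\rho^2}4\left(3+\frac{\kappa p}{p-\kappa}\right)>0 .
$$
*The expected number of reticulated cherries is asymptotic to $\theta n$.*

The paper is organized as follows. Section 2 proves Theorem 1.3 by examining one leaf at a time, in the spirit of the counting of acyclic digraphs by removal of sources [14]. It also encodes the recurrence by walks. Section 3 proves Theorem 1.4, and Section 4 proves the two distributional results. Section 5 lists open questions. Appendix A contains a table, and Appendix B a Taylor expansion.

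The use of corrected Airy functions to compare with a recurrence is due to Elvey Price, Fang and Wallner [4], and the Airy semigroup was applied to tree-child networks in [11]. We apply the comparison to the adjoint recurrence. Two further ingredients yield the explicit constant: a conservation law at small sizes, and an exact integral formula for the part of the recurrence far from its boundary.

## 2 Exact Counting

### 2.1 The Recurrence

*Proof of Theorem 1.3.* The recurrence determines $[v^k]W(A,P)$ by induction on $(k,A+P,A)$. It therefore suffices to give a combinatorial solution.

Fix $A$ *active* and $P$ *passive* labels. Let $W(A,P)$ count the orchard networks on these labels in which no reducible pair consists of two passive leaves, with weight $v$ per reticulation. The boundary values hold, since an orchard network with at least two leaves has a reducible pair. Also, $W(n,0)=\mathrm{OR}_n(v)$.

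Reductions preserve the orchard property in both directions. They do not affect reducible pairs that avoid the leaves involved. Call three leaves a *trident* with center $a$ if $(a,b)$ and $(a,c)$ are both reticulated cherries. Deleting the center and its parent, and suppressing the parents of $b$ and $c$, is a composition of two reductions. It can be reversed on any two leaves $b,c$.

Fix an active leaf $a$. Exactly one of the following four cases occurs.

(i) *The leaf $a$ forms no reducible pair with a passive leaf.* Declaring $a$ passive gives $W(A-1,P+1)$.

(ii) *It forms a cherry with a passive leaf $b$.* Deleting $b$ gives $P\,W(A,P-1)$.

(iii) *There is a reticulated cherry $(a,b)$ with $b$ passive.* Then $b$ lies in no other reducible pair. Reducing $(a,b)$ and declaring $b$ active gives $vP\,W(A+1,P-1)$. This counts twice the networks in which $a$ is the center of a trident with two passive leaves. Delete $a$ and declare these two leaves active. This shows that we must subtract $v\binom P2W(A+1,P-2)$.

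(iv) *There is a reticulated cherry $(b,a)$ with $b$ passive.* Now $b$ is unique, and the same reduction gives $vP\,W(A+1,P-1)$. This includes forbidden networks, namely those in which $b$ also forms a reticulated cherry with a passive leaf $c$. Delete the center $b$ and declare $c$ active. This shows that we must subtract $vP(P-1)W(A+1,P-2)$.

Adding the four contributions gives (1). ∎

**Remark 2.1.** For fixed $m=A+P$, the equations (1) form a tridiagonal system. Its determinant $X_m$ satisfies $X_0=X_1=1$ and $X_{m+1}=X_m-2vmX_{m-1}$, so
$$
X_m=\sum_j(-v)^j\frac{m!}{j!\,(m-2j)!}.
$$
By Cramer's rule, $X_2\cdots X_n\,\mathrm{OR}_n(v)$ is a polynomial for every $n$. This proves the divisibility part of the conjecture in [1].

### 2.2 Encoding by Walks

Consider walks with the following steps from $(A,P)$:

- $\mathsf w$ goes to $(A-1,P+1)$ and has weight $1$;
- $\mathsf c$ goes to $(A,P-1)$ and has weight $P$;
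- $\mathsf r$ goes to $(A+1,P-1)$ and has weight $2vP$.

In addition, multiply the weight by $1/4$ for each occurrence of the factor $\mathsf{rc}$. Decomposing by the first step shows that the total weight of the walks from $(A,P)$ that first reach the line $A=0$ at $(0,1)$ satisfies (1). Hence it equals $W(A,P)$.

**Lemma 2.2.** *Fix $\theta_0<1/8$ and let $0<vn\le\theta_0$. Then $\mathrm{OR}_n(v)<\infty$. Let $\mathbf K$ have the law $\mathbb P(\mathbf K=k)=\mathrm{OR}_{n,k}v^k/\mathrm{OR}_n(v)$. There is a constant $c>0$ such that, for large $n$ and $|t|\le\pi$,*
$$
|\mathbb Ee^{it\mathbf K}|\le e^{-cvn^2t^2}+e^{-n}.
$$

*Proof.* A walk from $(n,0)$ with $k$ steps $\mathsf r$ has $n+k$ steps $\mathsf w$ and $n-1$ steps $\mathsf c$. Throughout, $P\le n$. With $y=\sqrt{8\theta_0}<1$, the total weight is therefore at most
$$
n^{n-1}\sum_k\binom{2n+2k-1}{n-1}2^{n+2k}(2\theta_0)^k\le n^{n-1}\left(\frac2{y(1-y)}\right)^n .
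$$
Call a step $\mathsf c$ *light* if it starts at $P\le\varepsilon n$. The walks with more than $n/2$ light steps satisfy this bound with an extra factor $\varepsilon^{n/2}$. On the other hand, $\mathrm{OR}_n(v)\ge(2n-3)!!\ge n^{n-1}e^{-n}$. So these walks have probability at most $e^{-n}$ if $\varepsilon$ is small.

Now delete, directly before each $\mathsf c$, the maximal run of blocks $\mathsf{rw}$, and condition on the remaining word. Such a block returns to its starting point and is always allowed. The lengths of the deleted runs are therefore independent. Length $j\ge1$ has weight $(2vP)^j$, and length $0$ has weight $1$ or $1/4$.

At a step that is not light, the product of the probabilities of lengths $0$ and $1$ is at least a constant times $vn$. The characteristic function of the length is then at most $e^{-c'vnt^2}$ in modulus. Multiplying over at least $n/2-1$ such steps proves the claim. ∎

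## 3 Asymptotic Counting

In this section, $\theta_0<1/8$ is fixed and $v=1/N$ with $N\to\infty$. We write $M=(N/2)^{1/3}$. Implied constants may depend on $\theta_0$ and on other parameters declared fixed. We pass to subsequences freely, since all claimed limits are explicit.

Set
$$
\tau=\frac\theta\rho=\frac{\eta(1-3\eta)}{1-4\eta},\qquad
\Phi(\eta)=\int_0^\eta\log\tau\,\mathrm d\theta,\qquad s(\eta)=N^{1/3}J(\eta).
$$
For $\theta(\eta)=n/N$, define
$$
H_n=\frac{2\sqrt\pi}{\sqrt N}\,\frac{\eta^{1/2}(1-3\eta)^{5/6}}{(1-4\eta)(1-2\eta)^{1/2}D^{1/6}}\,N^ne^{N\Phi(\eta)+a_1s(\eta)} .
$$
Most of the work goes into the following weighted form of Theorem 1.4.

**Theorem 3.1.** *For fixed $\delta>0$, uniformly for $\delta N^{2/3}\le n\le\theta_0N$,*
$$
\mathrm{OR}_n(1/N)\sim H_n\sum_{j\ge1}e^{(a_j-a_1)s(\eta)} .
$$

Call $m=A+P$ the *level*. Sections 3.1–3.3 describe $W$ near the boundary $A=0$ at all levels. Section 3.4 transfers this information to $W(n,0)$.

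### 3.1 The Adjoint Recurrence

Put $w_m(A)=W(A,m-A)/(m-A)!$ for $1\le A\le m$, and $w_m(A)=0$ otherwise. These numbers are nonnegative, and they are finite for $m\le\theta_0N$ because $W(A,P)\le\mathrm{OR}_{A+P}(v)$. We have $w_1(1)=1$, and for $m\ge2$ and $A\ge1$,
$$
w_m(A)-(m-A+1)w_m(A-1)-2v\,w_m(A+1)=w_{m-1}(A)-\tfrac32v\,w_{m-1}(A+1).\tag{2}
$$
For a function $f$ on the nonnegative integers, define
$$
T_mf(A)=f(A)-(m-A)f(A+1)-2vf(A-1),\qquad Sf(A)=f(A)-\tfrac32vf(A-1).
$$
Summing (2) against $f$ gives
$$
\langle T_mf,w_m\rangle+b_mf(0)=\langle Sf,w_{m-1}\rangle,\qquad b_m=v\left(2w_m(1)-\tfrac32w_{m-1}(1)\right).\tag{3}
$$
Here $b_m\ge0$, because case (ii) in Section 2.1 shows that $w_m(1)\ge w_{m-1}(1)$.

We now normalize so that steps up and down in $A$ receive equal weight near $A=0$. For $\xi\in(0,1/4)$, let
$$
\beta=\frac{\xi^2}{2(1-3\xi)},\qquad z=\frac{1-4\xi}{1-3\xi},\qquad d=\frac\beta\xi=\frac{1-z}2,\qquad q=z\left(1-\tfrac32\xi\right),\qquad u=N\xi,
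$$
$$
h=\frac{(2(1-3\xi)D(\xi))^{1/3}}{N^{1/3}\xi},\qquad\Delta=\frac{dh^2}q,\qquad I=\int_0^\xi\log z\,\mathrm d\beta,\qquad\gamma=\left(\frac h{2-3\xi}\right)^{1/2}e^{NI-a_1s(\xi)} .
$$
At level $m$, these are evaluated at the point $\xi_m$ with $\beta(\xi_m)=m/N$. We omit the subscript $m$ when it is clear. For $m\le\theta_0N$, the point $\xi_m$ stays away from $1/4$, and
$$
z\asymp q\asymp1,\qquad d\asymp\xi\asymp\sqrt{m/N},\qquad h\asymp\frac1s\asymp\sqrt{M/m},\qquad\Delta\asymp\xi h^2\asymp\frac1{hm}.
$$
With a dot denoting $\mathrm d/\mathrm dm$, direct differentiation gives
$$
q\dot\xi=\frac{(1-3\xi)(1-4\xi)}{N\xi},\qquad\frac{q\dot\xi}\xi+\frac dm=dh^3,\qquad\frac{q\dot z}z=-\frac dm,\qquad\dot s=\Delta.\tag{4}
$$

The objects we study are the measures $\mu_m$ on $[0,\infty)$ and the numbers $B_m$ given by
$$
\mu_m=2M^2q\gamma\sum_{A\ge1}u^{-A}w_m(A)\,\delta_{hA},\qquad B_m=2M^2\gamma\,b_m\ge0 .
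$$
Let $\varphi$ be a test function, possibly depending on $m$, and put $f_m(A)=\gamma u^{-A}\varphi(hA)$. Define $\mathcal S_m\varphi$ and $\mathcal R_m\varphi$ at $x=hA$ by
$$
Sf_{m+1}(A)=q\gamma u^{-A}\,\mathcal S_m\varphi(x),\qquad(Sf_{m+1}-T_mf_m)(A)=q\gamma u^{-A}\Delta\,\mathcal R_m\varphi(x).
$$
With $F_m(\varphi)=\langle\mathcal S_m\varphi,\mu_m\rangle$, equation (3) becomes
$$
F_m(\varphi)-F_{m-1}(\varphi)=\Delta\,\langle\mathcal R_m\varphi,\mu_m\rangle-B_m\varphi(0).\tag{5}
$$

Let $\varphi_j(x)=\operatorname{Ai}(a_j+x)$. The functions $\varphi_j/\operatorname{Ai}'(a_j)$ form an orthonormal basis of $L^2(0,\infty)$. The next lemma is proved in Appendix B.

**Lemma 3.2.** *The following hold uniformly for $LM\le m\le\theta_0N$ and $x\in\{h,2h,\dots,mh\}$, provided $L$ is large. The constants do not depend on $L$.*

(i) *If $\varphi$ is fixed and decays exponentially together with its first four derivatives, then $\mathcal S_m\varphi=\varphi+\mathcal O(h)$ and $\mathcal R_m\varphi=\varphi''-(x+a_1)\varphi+\mathcal O(h)$.*

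(ii) *There is a test function $\varphi^*$, depending on $m$, with $\varphi^*(0)=0$, $\mathcal S_m\varphi^*=\varphi_1+\mathcal O(h)$ and $\mathcal R_m\varphi^*=\mathcal O(h^2)$.*

(iii) *Fix $K\ge1$ and let $L$ be large in terms of $K$. Then $\mathcal S_me^{Kx}=(1+\mathcal O(h))e^{(K-\epsilon_m)x}$ with $\epsilon_m\asymp\Delta$, and $\mathcal R_me^{Kx}\le(C-cx)e^{Kx}$ for some $C,c>0$.*

### 3.2 Small Levels

At levels of order $M$, the mesh $h$ is not small and the limit is a discrete system. For $r\ge0$, put $Y_A^N(r)=(2M^2)^{1-A}w_m(A)$ with $m=\max(1,\lceil rM\rceil)$.

**Lemma 3.3.**

(i) *For fixed $L,y>0$, we have $\sum_Ay^AY_A^N(r)=\mathcal O(1)$ for $r\le L$.*

(ii) *Along a subsequence, $Y_A^N\to Y_A$ locally uniformly for every $A$, where*
$$
Y_A'=\tfrac r2Y_{A-1}+\tfrac12Y_{A+1},\qquad Y_0=0,\qquad Y_A(0)=\delta_{A,1}.
$$

(iii) *For all $j\ge1$, $r\ge0$ and $t>0$,*
$$
\sum_{A\ge1}Y_A(r)\int_0^\infty\frac{x^{A-1}}{(A-1)!}\varphi_j(x)\varphi_j(x+r)\,\mathrm dx=\operatorname{Ai}'(a_j)^2,\tag{6}
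$$
$$
\frac1t-\frac12\int_0^\infty Y_1(r)e^{-r^2/(4t)-rt/2}\,\mathrm dr=2\sqrt{\pi t}\,e^{-t^3/12}\sum_{j\ge1}e^{a_jt}.\tag{7}
$$

*Proof.* Take $f(A)=(y/(2M^2))^A$ in (3). For $m=\mathcal O(M)$ we have $T_mf\ge(1-\mathcal O(1/M))f$ and $Sf\le f$. Iteration gives (i). By (2) and (i), the increments of $Y_A^N$ from one level to the next are $\mathcal O(1/M)$. The Arzelà–Ascoli theorem and (2) then give (ii).

Let $Z_A(r)$ be the integral in (6), and let $Z_0=0$. Write $f(x)=\varphi_j(x)$ and $g(x)=\varphi_j(x+r)$. The Airy equation gives $(fg'-f'g)'=rfg$. Since $2fg'=(fg)'+(fg'-f'g)$ and $f(0)=0$, integration by parts yields
$$
Z_A'=-\tfrac12Z_{A-1}-\tfrac r2Z_{A+1}.
$$
Thus $\sum_AY_AZ_A$ is constant, termwise differentiation being justified by (i). Its value at $r=0$ is $\int_0^\infty\varphi_j^2=\operatorname{Ai}'(a_j)^2$. This proves (6).

For (7), let
$$
\mathsf p_t(x,x')=\sum_je^{a_jt}\frac{\varphi_j(x)\varphi_j(x')}{\operatorname{Ai}'(a_j)^2}
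$$
be the Dirichlet heat kernel of $\partial_x^2-x$ on $(0,\infty)$. The Feynman–Kac and Cameron–Martin formulas give
$$
\mathsf p_t(x,x+r)=(4\pi t)^{-1/2}e^{t^3/12-tx-rt/2-r^2/(4t)}\,\Pi(x,r).
$$
Here $\Pi(x,r)$ is the probability that a Brownian bridge from $x$ to $x+r$ on $[0,t]$, with variance $2$ per unit time, stays above the parabola $t'\mapsto t'(t-t')$. It increases in $x$, and for $x>0$ it tends to $1$ as $r\to\infty$. Therefore
$$
\int_0^\infty\frac{x^{A-1}}{(A-1)!}e^{-tx}\Pi(x,r)\,\mathrm dx\sim t^{-A}\qquad(r\to\infty),
$$
uniformly in $A$.

Multiply (6) by $e^{a_jt}/\operatorname{Ai}'(a_j)^2$ and sum over $j$. The interchange is allowed because (i) gives $\sum_AY_A(r)x^{A-1}/(A-1)!=\mathcal O(e^{tx/2})$. It follows that
$$
e^{-r^2/(4t)-rt/2}\sum_At^{-A}Y_A(r)
$$
tends to the right-hand side of (7) as $r\to\infty$. By (ii), this function equals $1/t$ at $r=0$ and has derivative $-\frac12Y_1(r)e^{-r^2/(4t)-rt/2}$. This proves (7). ∎

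### 3.3 The Airy Profile

**Proposition 3.4.** *For each $K\ge1$ there are constants $L_K$ and $C_K$ with the following properties.*

(i) *For large $N$ and $L_KM\le m\le\theta_0N$, we have $\langle e^{Kx},\mu_m\rangle\le C_K$. Moreover, for $L_1M\le m<m'\le\theta_0N$,*
$$
\sum_{m<j\le m'}B_j=\mathcal O\big(1+s(\xi_{m'})-s(\xi_m)\big).
$$

(ii) *If $m/M\to\infty$ and $m\le\theta_0N$, every weak limit point of $\mu_m$ has the form $\sqrt{2\pi}\,\varphi_1(x)\,\mathrm dx+\alpha\delta_0$ with $0\le\alpha\le C_1$.*

*Proof.* First consider $m_0=\lceil LM\rceil$ with $L$ fixed. At this level, $q\to1$, both $h$ and $2M^2/u$ tend to $L^{-1/2}$, and
$$
\gamma\to\gamma_L:=2^{-1/2}L^{-1/4}e^{-\frac23L^{3/2}-a_1\sqrt L}.
$$
By Lemma 3.3,
$$
\mu_{m_0}\to\mu^L:=\gamma_L\sum_AL^{-A/2}Y_A(L)\,\delta_{A/\sqrt L},\tag{8}
$$
with convergence of all exponential moments.

(i) Put $\chi=2e^{Kx}-e^{-K'x}$, where $K'$ is a large constant. Then $\chi(0)=1$ and $\chi\asymp e^{Kx}$. By Lemma 3.2,
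$$
\mathcal R_m\chi\le2(C-cx)e^{Kx}-(K'^2-x-a_1)e^{-K'x}+\mathcal O(h).
$$
For large $K'$ and small $h$, this is at most $-\chi$ near $x=0$ and for large $x$. On the remaining compact interval, $\varphi_1$ is bounded below. Hence
$$
\mathcal R_m\chi\le-\chi+C'\varphi_1 .
$$
Also $\mathcal S_m\chi\asymp\chi$, since $\epsilon_mx=\mathcal O(1)$.

Let $X_m=F_m(\chi)\asymp\langle\chi,\mu_m\rangle$ and $G_m=F_m(\varphi^*)=\langle\varphi_1,\mu_m\rangle+\mathcal O(hX_m)$. For large $L$ and $m>m_0$, equation (5) gives
$$
X_m-X_{m-1}\le\Delta\,(-c'X_m+C''|G_m|)-B_m,\qquad G_m-G_{m-1}=\mathcal O(h^2\Delta X_m).\tag{9}
$$
Let $X^*$ and $G^*$ be the maxima of $X_m$ and $|G_m|$ over $m_0\le m\le\theta_0N$. The first inequality implies $X^*\le\max(X_{m_0},C''G^*/c')$. Since
$$
\sum_{m>m_0}h^2\Delta\asymp\sum_{m>m_0}\frac hm=\mathcal O(L^{-1/2}),
$$
the second implies $G^*\le|G_{m_0}|+\mathcal O(L^{-1/2}X^*)$. For a sufficiently large fixed $L$, we conclude that $X^*=\mathcal O(X_{m_0})$. This is bounded by (8). Summing the first inequality in (9) and using $\dot s=\Delta$ gives the bound on the $B_j$.

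(ii) From now on take $K=1$ and let $L\ge L_1$ be arbitrary. By (i) and (9), for $m\ge m_0$,
$$
\langle\varphi_1,\mu_m\rangle=\langle\varphi_1,\mu_{m_0}\rangle+\mathcal O(L^{-1/2}).
$$
We evaluate $\langle\varphi_1,\mu^L\rangle$ as $L\to\infty$. Let $\Gamma_A$ be a gamma variable with shape $A$, and put
$$
\tilde\varphi(x)=\varphi_1(x)\,e^{x\sqrt L}\,\frac{\varphi_1(L+x)}{\varphi_1(L)} .
$$
For $j=1$ and $r=L$, the integral in (6) equals $\varphi_1(L)L^{-A/2}\,\mathbb E\tilde\varphi(\Gamma_A/\sqrt L)$.

Since $-\operatorname{Ai}'(y)/\operatorname{Ai}(y)=\sqrt y+\mathcal O(1/y)$, the function $\tilde\varphi/\varphi_1$ is at most $e^{\mathcal O(x/\sqrt L)}$ and tends to $1$ locally uniformly. So $\tilde\varphi\to\varphi_1$ uniformly. As $\Gamma_A$ has variance $A$, we get
$$
\mathbb E\tilde\varphi(\Gamma_A/\sqrt L)=\varphi_1(x)+o(e^x)\qquad\text{at }x=A/\sqrt L,
$$
uniformly in $A$. We have $\langle e^x,\mu^L\rangle\le C_1$, and the asymptotics of $\operatorname{Ai}$ give $\gamma_L/\varphi_1(L)\to\sqrt{2\pi}$. Thus (6) yields
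$$
\langle\varphi_1,\mu^L\rangle\to\sqrt{2\pi}\operatorname{Ai}'(a_1)^2 .
$$
Consequently, $\langle\varphi_1,\mu_m\rangle$ has this limit whenever $m/M\to\infty$.

For $j\ge2$, equation (5) and Lemma 3.2(i) give
$$
\big(1+(a_1-a_j)\Delta\big)F_m(\varphi_j)=F_{m-1}(\varphi_j)+\mathcal O(h\Delta).
$$
Iterate this between the levels $\sqrt{mM}$ and $m$. On this range $h\to0$ and $\sum\Delta\to\infty$. Hence $F_m(\varphi_j)\to0$, and so $\langle\varphi_j,\mu_m\rangle\to0$.

A smooth function with compact support in $(0,\infty)$ has a uniformly convergent expansion in the $\varphi_j$, because its coefficients decay faster than any power of $j$. So every limit point of $\mu_m$ agrees with $\sqrt{2\pi}\,\varphi_1\,\mathrm dx$ on $(0,\infty)$. Its mass at $0$ is at most $C_1$. ∎

The possible atom at $0$ will turn out to be harmless.

### 3.4 From the Profile to the Count

In this subsection $u$ is a free variable, and $u_m=N\xi_m$. Define
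$$
\omega_m(u)=\sum_{A=1}^mw_m(A)u^{m-A},\qquad E(u)=e^{-u+vu^2},\qquad g(u)=\tfrac12u^2(1-vu),\qquad U=\frac N4 .
$$
For $j\le n$ and $1\le m<n$, put
$$
V_j=\int_0^U\frac{E\,u^jg^{n-j}}{(n-j)!}\,\mathrm du,\qquad
\Psi_m^{(n)}=\int_0^U\frac{E\,\omega_m\,g'g^{n-m-1}}{(n-m-1)!}\,\mathrm du,\qquad
e_j=\frac{E(U)\,\omega_j(U)\,g(U)^{n-j}}{(n-j)!}.
$$
All three are nonnegative.

**Lemma 3.5.** *For $1\le m<n\le\theta_0N$,*
$$
\mathrm{OR}_n(v)=\Psi_m^{(n)}-\sum_{j=m+1}^nb_jV_j+\sum_{j=m+1}^ne_j.\tag{10}
$$

*Proof.* Taking $f(A)=u^{j-A}$ in (3) gives
$$
(E\omega_j)'=E\,(b_ju^j-g'\omega_{j-1}).
$$
Multiply by $g^{n-j}/(n-j)!$ and integrate by parts. This gives $\Psi_{j-1}^{(n)}=\Psi_j^{(n)}+b_jV_j-e_j$, where $\Psi_n^{(n)}$ is read as $\omega_n(0)=\mathrm{OR}_n(v)$. Now sum over $j$. ∎

We next collect the saddle-point estimates. Let $\theta=n/N=\theta(\eta)$, and put
$$
m_*=N\beta(\eta),\qquad\lambda=\theta-\beta(\eta)=\tfrac12\eta(1-\eta)z(\eta)\asymp\eta .
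$$
Write $j=N\beta$, $\ell=n-j$ and $u=Ny$. The integrand of $V_j$ is $N^ne^{N\Lambda(\beta,y)}(\ell/e)^\ell/\ell!$, where
$$
\Lambda(\beta,y)=-y+y^2+\beta\log y+(\theta-\beta)\log\frac{e\,y^2(1-y)}{2(\theta-\beta)} .
$$
The function $\Theta=y\,\partial_y\Lambda$ satisfies
$$
\Theta(y)=\theta+(\theta-\beta)\frac{1-2y}{1-y}-y(1-2y),\qquad\Theta'(y)=-(1-4y)-\frac{\theta-\beta}{(1-y)^2}.
$$
For $\beta=\beta(\eta)$ it vanishes at $y=\eta$. Hence, for $\beta(\eta)\le\beta\le\theta$, it has a unique zero $y_\beta$ in $(0,1/4)$, and $\theta\le y_\beta\le\eta$. If $\theta$ is small, there is such a zero $y_\beta\asymp\theta$ for all $0\le\beta\le\theta$. We only use these two cases.

Put $\Lambda^*(\beta)=\Lambda(\beta,y_\beta)$. Integrating the formula for $\Theta'$ twice gives
$$
\Lambda(\beta,y)\le\Lambda^*(\beta)-c\left(y-y_\beta-y_\beta\log\frac y{y_\beta}\right)\qquad(0<y\le1/4).\tag{11}
$$
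So the integrand of $V_j$ is dominated by a multiple of a gamma density, and it concentrates within $\mathcal O(\sqrt n)$ of $Ny_\beta$. The Laplace method applies uniformly and gives
$$
V_j=\mathcal O\left(N^ne^{N\Lambda^*(\beta)}\sqrt{\frac n{\ell+1}}\right),\qquad
V_j\sim N^ne^{N\Lambda^*(\beta)}\left(\frac{y_\beta}{(\theta-\beta)|\Theta'(y_\beta)|}\right)^{1/2}\quad\text{if }\ell\to\infty.\tag{12}
$$
Using $\Theta(y_\beta)=0$, we find
$$
\frac{\mathrm d\Lambda^*}{\mathrm d\beta}=\log\zeta,\qquad\zeta=\frac{2(\theta-\beta)}{y_\beta(1-y_\beta)}=\frac{1-2y_\beta-\beta/y_\beta}{1-\frac32y_\beta}.\tag{13}
$$
Let $\Omega(\xi)=\Lambda^*(\beta(\xi))-I(\xi)$. Since $1-z=2d$, $\beta=d\xi$ and $2-\frac32z=d/\xi$, we get
$$
\frac{\mathrm d\Omega}{\mathrm d\beta}=\log\frac\zeta z,\qquad z-\zeta=\frac{d\,(\xi-y_\beta)^2}{\xi y_\beta(1-\frac32y_\beta)}.\tag{14}
$$

In particular, $\Lambda-I$ is stationary in both $y$ and $\xi$ at $y=\xi=\eta$. The derivative of $\Omega(\eta)$ with respect to $\theta$ is therefore $\log(\eta^2(1-\eta)/(2\lambda))=\log\tau$. As $\Omega(\eta)\to0$ for $\eta\to0$, we get $\Omega(\eta)=\Phi(\eta)$.

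For $\xi\ge\eta$, equation (14) gives $\mathrm d\Omega/\mathrm d\beta\le-(\xi-\eta)^2/(2\eta)$, while $\mathrm d\beta/\mathrm d\xi\ge\eta$. Thus
$$
\Omega(\xi)\le\Phi(\eta)-(\xi-\eta)^3/6\qquad(\xi\ge\eta).\tag{15}
$$
Finally, at $y=\xi=\eta$ we have $|\Theta'|=q(1-2\eta)/(1-\eta)$. With all quantities evaluated at $\eta$, the definition of $H_n$ can be rewritten as
$$
H_n=\frac{\sqrt{2\pi}}{2M^2}\left(\frac{2-3\eta}h\right)^{1/2}\left(\frac\eta{\lambda|\Theta'|}\right)^{1/2}N^ne^{N\Phi+a_1s}\asymp\frac{N^ne^{N\Phi+a_1s}}{M^2\sqrt h}.\tag{16}
$$

**Lemma 3.6.** *Let $\delta N^{2/3}\le n\le\theta_0N$ and $\max(m_*,L_1M)\le m<n$. Then*
$$
\sum_{j>m}e_j=o(H_n),\qquad\sum_{j>m}b_jV_j\le H_n\,\varepsilon\big(N^{1/3}(\xi_m-\eta)\big),
$$
*where $\varepsilon$ is a bounded function, independent of $N$ and $n$, that tends to $0$ at infinity.*

*Proof.* Since $U\ge u_j$, Proposition 3.4 gives $\omega_j(U)=\mathcal O(U^j/(M^2\gamma_j))$. By (11), $\Lambda(\beta,1/4)\le\Lambda^*(\beta)-c'$. Together with (15), this makes $e_j/H_n$ exponentially small in $N$.

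For the second sum, put $R_j=N^{1/3}(\xi_j-\eta)$. Then $h(\eta)/h_j=\mathcal O(1+R_j)$. We also have
$$
\sqrt{\frac n{n-j+1}}=\mathcal O(1+R_j^3).
$$
Indeed, the left side is bounded for $j\le(m_*+n)/2$. For larger $j$, we have $\xi_j-\eta\ge c\sqrt\eta$, and so $R_j^3\ge c'\sqrt N$.

Since $a_1<0$ and $s$ increases, (12), (15) and (16) yield
$$
b_jV_j=\frac{B_jV_j}{2M^2\gamma_j}=\mathcal O\left(B_jH_n(1+R_j)^4e^{-R_j^3/6}\right).
$$
By Proposition 3.4(i), the $B_j$ with $R_j$ in a given unit interval have bounded sum. The claim follows. ∎

*Proof of Theorem 3.1.* We proceed in three steps.

**Step 1: $n/M^2\to t\in(0,\infty)$.** Here $\eta\sim t/M$, $m_*\sim t^2M$, $s(\eta)\to t$ and $h(\eta)\to1/t$. We use (10) with $m=1$.

For $j=rM$ with $r$ bounded, $y_\beta=t/M+\mathcal O(M^{-2})$. So (13) gives
$$
M\log\zeta=-\frac t2-\frac r{2t}+o(1).
$$
By (12),
$$
V_0\sim\sqrt2\,N^ne^{N\Lambda^*(0)},\qquad V_j/V_0\to e^{-r^2/(4t)-rt/2}.
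$$
At $r=t^2$, using $NI(\eta)\to-\frac23t^3$, we also obtain $N\Lambda^*(0)=N\Phi+t^3/12+o(1)$.

Since $\omega_1=1$ and the saddle point is at $u\sim2n$, we have $\Psi_1^{(n)}\sim V_0/(2n)$. By Lemma 3.3, $b_j=v(\frac12Y_1(r)+o(1))$. Therefore, for fixed $L$,
$$
\Psi_1^{(n)}-\sum_{2\le j\le LM}b_jV_j=\frac{V_0}{2M^2}\left(\frac1t-\frac12\int_0^LY_1(r)e^{-r^2/(4t)-rt/2}\,\mathrm dr+o(1)\right).
$$
For $j\le LM$, Lemma 3.3(i) gives $\omega_j(U)=\mathcal O(U^j/M^2)$, so these $e_j$ are negligible by (11). Lemma 3.6 handles the terms with $j>LM$. Letting $L\to\infty$ and using (7), we get
$$
\mathrm{OR}_n(v)\sim\frac{\sqrt{2\pi t}}{M^2}\,N^ne^{N\Phi}\sum_je^{a_jt}\sim H_n\sum_je^{(a_j-a_1)t}.
$$

**Step 2: an upper bound.** Fix $R\ge0$, then a large $K\ge R+2$, and then a large $T$. Suppose that $n\ge TM^2$. Let $m$ be the least integer with $s(\xi_m)\ge s(\eta)+R$, and put $\ell=n-m$ and $h=h_m$. Then $m\ge L_{K}M$, and both $\xi_m/\eta$ and $\ell/(N\lambda)$ are $1+\mathcal O((1+R)h)$.

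By the definition of $\mu_m$,
$$
\Psi_m^{(n)}=\frac1{2M^2q_m\gamma_m}\int_0^U\frac{E\,u^mg^\ell}{\ell!}\cdot\frac{\ell g'}g\cdot\langle e^{\vartheta(u)x},\mu_m\rangle\,\mathrm du,\qquad\vartheta(u)=\frac1h\log\frac{u_m}u.\tag{17}
$$
Split this as $\Psi^-+\Psi^+$ at the point $u_-=u_me^{-Kh}$. For $u\ge u_-$, the last two factors are bounded, by Proposition 3.4(i). Hence $\Psi^+=\mathcal O(H_n)$ by (12), (15) and (16).

To bound $\Psi^-$, we compare with a smaller number of leaves. Let $i=\lfloor\sqrt N\rfloor$. Since $g$ increases on $[0,U]$,
$$
\Psi^-\le\left(\frac{g(u_-)}{\ell-i}\right)^i\Psi_m^{(n-i)}.
$$
We have $g(N\eta)/(N\lambda)=N\tau$ and $g(u_-)\le e^{-Kh}g(u_m)$. Moreover, $i/n=o(h)$, because $hn\asymp N^{2/3}$. So
$$
\frac{g(u_-)}{\ell-i}\le N\tau\,e^{-Kh+\mathcal O((1+R)h)} .
$$
On the other hand, $\mathrm d\Phi/\mathrm d\theta=\log\tau$ gives
$$
H_n/H_{n-i}=(N\tau)^ie^{\mathcal O(i^2/n+iN^{-2/3})}=(N\tau)^ie^{o(ih)} .
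$$
If $K$ is large in terms of $R$, it follows that $\Psi^-\le e^{-ih}H_n\Psi_m^{(n-i)}/H_{n-i}$, and here $ih\ge cN^{1/6}$.

Applying (10) and Lemma 3.6 to $n-i$ gives $\Psi_m^{(n-i)}\le\mathrm{OR}_{n-i}(v)+\mathcal O(H_{n-i})$. Let $\mathcal M$ be the maximum of $\mathrm{OR}_{n'}(v)/H_{n'}$ over $M^2\le n'\le\theta_0N$. We have shown that
$$
\Psi^-=o\big((1+\mathcal M)H_n\big).\tag{18}
$$
Now take $R=0$. Step 1 bounds the ratio $\mathrm{OR}_n(v)/H_n$ for $M^2\le n\le TM^2$. For larger $n$, equations (10) and (18) bound it by $\mathcal O(1)+o(\mathcal M)$. Hence $\mathcal M=\mathcal O(1)$, and $\Psi^-=o(H_n)$ for every fixed $R$.

**Step 3: $n/M^2\to\infty$.** Now $h\to0$, and it remains to evaluate $\Psi^+$.

Implicit differentiation gives $\mathrm dy_\beta/\mathrm d\beta=-1/q$ at $\beta=\beta(\eta)$. For a real level $j=N\beta$ between $m_*$ and $m$, the identities (4) and $d/j=1/u_j$ show that
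$$
\log\frac{\xi_j}{y_\beta}\sim(j-m_*)\left(\frac{\dot\xi}\xi+\frac d{qj}\right)\sim(j-m_*)\,h\Delta\sim h\,\big(s(\xi_j)-s(\eta)\big).
$$
This has two consequences. First, $\vartheta\to R$ at the saddle point of (17). Second, by (14),
$$
\log(\zeta/z)\sim-\Delta\,(s(\xi_j)-s(\eta))^2,\qquad\text{so}\qquad N\Omega(\xi_m)=N\Phi-R^3/3+o(1).
$$

In a window of width $\mathcal O(\sqrt n)$ around the saddle point, $\vartheta$ varies by $\mathcal O(1/(h\sqrt n))=o(1)$. In the same window,
$$
\frac{\ell g'}g\sim\frac{\lambda(2-3\eta)}{\eta(1-\eta)}=q(\eta).
$$
Dominated convergence, (12) and (16) now give
$$
\Psi^+\sim\frac{V_m}{2M^2\gamma_m}\langle e^{Rx},\mu_m\rangle\sim\frac{H_n}{\sqrt{2\pi}}\,e^{a_1R-R^3/3}\langle e^{Rx},\mu_m\rangle .
$$
The classical identity $\int_{-\infty}^\infty e^{Ry}\operatorname{Ai}(y)\,\mathrm dy=e^{R^3/3}$ implies, for $R\ge1$,
$$
\int_0^\infty e^{Rx}\varphi_1(x)\,\mathrm dx=e^{R^3/3-a_1R}+\mathcal O(1).
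$$
By Proposition 3.4, every limit point of $\Psi^+/H_n$ is therefore $1+\mathcal O(e^{-R^3/3})$, with a constant independent of $R$. The atom $\alpha$ is included in this error term.

Insert this and $\Psi^-=o(H_n)$ into (10), apply Lemma 3.6, and let $R\to\infty$. We obtain $\mathrm{OR}_n(v)\sim H_n$. Since $s(\eta)\to\infty$, this is the claim. ∎

### 3.5 Proof of Theorem 1.4

Choose $\eta$ with $\kappa(\eta)=k/n$, and set $v=1/N=\theta(\eta)/n$. Then $\theta\asymp k/n$ stays away from $1/8$, and $n/N^{2/3}\asymp(k^2/n)^{1/3}$ is bounded below. Thus Theorem 3.1 applies at $v$ and in a neighborhood of it.

Direct differentiation gives
$$
\frac{\mathrm d\log\rho}{\mathrm d\log\theta}=-p,\qquad\frac{\mathrm d\kappa}{\mathrm d\log\theta}=p-\kappa,\qquad\Phi=\theta(\log\tau-1-\kappa).\tag{19}
$$
Therefore
$$
\log\left(N^ne^{N\Phi}\right)=n\log\frac n{e\rho}-n\kappa .
$$
For fixed $n$, consider this as a function of $\log v$. At our chosen point, its first derivative is $n\kappa=k$ and its second derivative is $\varsigma^2:=n(p-\kappa)\asymp k$. Its third derivative is $\mathcal O(k)$ nearby.

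Replace $v$ by $ve^{t/\varsigma}$ with $t$ real and fixed. This changes $s(\eta)$ by $\mathcal O(k^{1/6}n^{-1/3})=o(1)$. So all other factors in Theorem 3.1 change by $1+o(1)$. For the variable $\mathbf K$ of Lemma 2.2, we obtain
$$
\mathbb Ee^{t(\mathbf K-k)/\varsigma}\to e^{t^2/2}.
$$
Hence $(\mathbf K-k)/\varsigma$ is asymptotically standard normal.

Since $vn^2\asymp\varsigma^2$, Lemma 2.2 justifies dominated convergence in the Fourier inversion formula. This gives $\mathbb P(\mathbf K=k)\sim1/(\varsigma\sqrt{2\pi})$. Finally,
$$
\mathrm{OR}_{n,k}=\mathbb P(\mathbf K=k)\,N^k\,\mathrm{OR}_n(1/N),
$$
and substituting Theorem 3.1 gives the stated formula. The last assertion holds because $s(\eta)\asymp(k^2/n)^{1/3}$. ∎

## 4 Shape Parameters

Regard $\eta$ as a function of $\kappa$, and put $\psi(\kappa)=-\kappa-\log\rho-\kappa\log\theta$. The exponential factors in Theorem 1.4 combine to $e^{\mathcal E(n,k)}$, where
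$$
\mathcal E(n,k)=(n+k)\log n-n+n\psi(k/n).
$$
By (19), $\psi'=-\log\theta$. Consequently,
$$
\partial_k\mathcal E=\log\frac n\theta,\qquad\partial_n\mathcal E=\log\frac n\rho,\qquad\partial_n^2\mathcal E=\frac1n\left(1-\frac{\kappa p}{p-\kappa}\right).\tag{20}
$$
Also $\partial_n^3\mathcal E=\mathcal O(n^{-2})$, since $\log\rho$ is analytic at $\kappa=0$.

### 4.1 The Tree-Child Property

*Proof of Corollary 1.5.* As $\theta\to0$, we have $p=4\theta+40\theta^2+\mathcal O(\theta^3)$, and so $\kappa=2\theta+\frac{40}3\theta^2+\mathcal O(\theta^3)$. It follows that
$$
\psi(\kappa)=\log2+\kappa\log\frac{2e}\kappa+\frac53\kappa^2+\mathcal O(\kappa^3).
$$
Moreover, $\Xi\sim\sqrt\kappa$ and $J(n/\theta)^{1/3}\to x^{2/3}$. Theorem 1.4 and Stirling's formula give the first claim.

Pons Viver [13, Section 2] proved that, in the same regime, the number of tree-child networks is asymptotic to
$$
\binom nk(2n+2k-3)!!\cdot2\sqrt\pi\,x\,e^{-x^2/3}\sum_{j\ge1}e^{a_jx^{2/3}}.
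$$
Since $\binom nk(2n+2k-3)!!\sim(2n-3)!!\,(2n^2)^k/k!$, the ratio of the two counts tends to $e^{-2x^2}$. ∎

### 4.2 Number of Cherries

We use a criterion of Gao and Wormald [7]. Let $X_n$ be nonnegative random variables and write $(X)_j$ for the falling factorial. Let $m_n\to\infty$ and $t_n>-1/m_n$, and suppose that $\sigma_n^2=m_n+m_n^2t_n$ satisfies $m_n=o(\sigma_n^3)$. Assume that
$$
\mathbb E(X_n)_j\sim m_n^je^{j^2t_n/2}
$$
uniformly for $cm_n/\sigma_n\le j\le c'm_n/\sigma_n$, with some $c'>c>0$. Then $(X_n-m_n)/\sigma_n$ is asymptotically standard normal.

*Proof of Theorem 1.6.* Distinct cherries are disjoint. Reducing $j$ marked cherries gives
$$
\mathbb E(C_{n,k})_j=\frac{(n)_{2j}}{2^j}\cdot\frac{\mathrm{OR}_{n-j,k}}{\mathrm{OR}_{n,k}}.
$$
Let $j=\mathcal O(\sqrt n)$. Then $(n)_{2j}\sim n^{2j}e^{-2j^2/n}$. Replacing $n$ by $n-j$ changes the factors other than $e^{\mathcal E}$ in Theorem 1.4 by $1+o(1)$. By (20),
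$$
\mathbb E(C_{n,k})_j\sim\left(\frac{\rho n}2\right)^j\exp\left(-\frac{j^2}{2n}\left(3+\frac{\kappa p}{p-\kappa}\right)\right).
$$
The criterion applies once we know that $\sigma^2$ is bounded away from $0$.

The derivative
$$
\frac{\mathrm dp}{\mathrm d\theta}=\frac4{z(\eta)^2(1-2\eta)D}
$$
increases, so $p$ is convex in $\theta$. Hence $\kappa\le p/2$ and $\kappa p/(p-\kappa)\le p$. Therefore
$$
\frac{4\sigma^2}\rho\ge2-\rho(3+p)=\frac{1-2\eta-16\eta^2+40\eta^3}{2(1-3\eta)^2}.
$$
The numerator decreases on $[0,1/4]$ from $1$ to $1/8$. This proves the central limit theorem.

Finally, reducing a marked reticulated cherry shows that the expected number of reticulated cherries is $n(n-1)\,\mathrm{OR}_{n,k-1}/\mathrm{OR}_{n,k}$. By Theorem 1.4 and (20), this is asymptotic to $\theta n$. ∎

## 5 Conclusion and Open Questions

Together with [15], Theorem 1.4 gives the first-order asymptotics of orchard networks for every $k=\mathcal O(n)$. The class separates from the tree-child networks at $k\asymp\sqrt n$. Beyond that point its count contains an Airy stretched exponential, like the counts in [3, 6].

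Our proof does not cover $k/n\to\infty$. In that regime $\eta$ approaches $1/4$, and both the saddle point and the normalization of Section 3.1 degenerate. Since $\kappa$ grows only logarithmically as $\eta\to1/4$, we expect a further transition at $k$ of order $n\log n$, after which the smallest zero of $X_n$ should dominate. It also remains open which factors of $X_2\cdots X_n$ cancel in $\mathrm{OR}_n(v)$; see [1].

Two further problems are the height and Sackin index of a random orchard network, and the asymptotic enumeration of the still larger class of tree-based networks.

## Appendix A: Table

The following values of $\mathrm{OR}_{n,k}$ follow from Theorem 1.3. The rows $n=3$ and $n=4$ agree with the closed forms in [1].

| $n\backslash k$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| 2 | 1 | 2 | 4 | 8 |
| 3 | 3 | 21 | 132 | 804 |
| 4 | 15 | 228 | 2832 | 32880 |
| 5 | 105 | 2805 | 57150 | 1054200 |
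| 6 | 945 | 39330 | 1185300 | 31481280 |

## Appendix B: Proof of Lemma 3.2

A subscript $+$ marks a quantity at level $m+1$. By definition, with $x=hA$,
$$
q\,\mathcal S_m\varphi=\frac{\gamma_+}\gamma\left(\frac\xi{\xi_+}\right)^A\left(\varphi_+(h_+A)-\tfrac32\xi_+\varphi_+(h_+A-h_+)\right),
$$
$$
dh^2\,\mathcal R_m\varphi=q\,\mathcal S_m\varphi-\varphi(x)+d\left(1-\frac Am\right)\varphi(x+h)+2\xi\,\varphi(x-h).
$$

Put $\nu=\dot\xi/\xi\asymp1/m$. The functions $\log\xi$ and $\log h$ have first derivatives $\mathcal O(1/m)$ and second derivatives $\mathcal O(1/m^2)$. The quantities $\Delta^2$, $h/m$ and $dh^4$ are all $\mathcal O(h^2\Delta)$.

Taylor expansion of $\log\gamma$ gives
$$
\frac{\gamma_+}\gamma=z(1-a_1\Delta+\varrho)+\mathcal O(h^2\Delta),\qquad\varrho=\frac{\dot z}{2z}+\frac{\dot h}{2h}+\frac{3\dot\xi}{2(2-3\xi)}.
$$
By (4),
$$
q\varrho=-\frac d{2m}+\frac{q\dot h}{2h}+\frac34z\xi\nu .
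$$
Since $\nu A=\mathcal O(1)$, we also have $(\xi/\xi_+)^A=1-\nu A+\mathcal O(h^2\Delta(1+x)^2)$. Finally, $h_+A=x+\mathcal O(h)$.

*Part (i).* Here $\varphi_+=\varphi$, and polynomial factors in $x$ are absorbed by the decay of $\varphi$. Up to an error $\mathcal O(h^2\Delta)$,
$$
\begin{aligned}
q\,\mathcal S_m\varphi={}&z\left(\varphi-\tfrac32\xi\varphi(x-h)\right)-(a_1\Delta+\nu A)\left(q\varphi+\tfrac32z\xi h\varphi'\right)\\
&+\frac{q\dot h}h\,x\varphi'+\left(q\varrho-\tfrac32z\xi\nu\right)\varphi .
\end{aligned}
$$
In particular, $\mathcal S_m\varphi=\varphi+\mathcal O(h)$.

Insert this into the formula for $\mathcal R_m\varphi$. Since $1-z=2d$ and $2\xi-\frac32z\xi=d$, the leading terms combine to
$$
d\,\big(\varphi(x+h)-2\varphi(x)+\varphi(x-h)\big).
$$
By (4), the terms proportional to $A\varphi$ combine to $-dh^2x\varphi$. Dividing by $dh^2=q\Delta$, we obtain
$$
\mathcal R_m\varphi=\varphi''-(x+a_1)\varphi+h\left(E_1\left(x\varphi'+\tfrac12\varphi\right)+E_2\varphi'\right)+\mathcal O(h^2),\tag{21}
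$$
where
$$
E_1=\frac1{dh^3}\left(\frac{q\dot h}h-\frac dm-\frac32z\xi\nu\right),\qquad E_2=-\frac{3a_1\xi}{2-3\xi}.
$$
By (4), $E_1$ and $E_2$ are smooth functions of $\xi\in[0,1/4)$ that do not depend on $N$. This proves (i).

*Part (ii).* The operator $\partial_x^2-(x+a_1)$ annihilates $\varphi_1$. It maps $x\varphi_1$ to $2\varphi_1'$, and $x^2\varphi_1$ to $4x\varphi_1'+2\varphi_1$. Take
$$
\varphi^*=\left(1-h\left(\tfrac14E_1x^2+\tfrac12E_2x\right)\right)\varphi_1 .
$$
The terms of order $h$ in (21) then cancel. The coefficients $hE_1$ and $hE_2$ change by $\mathcal O(h/m)=\mathcal O(h^2\Delta)$ from one level to the next. This contributes only $\mathcal O(h^2)$ to $\mathcal R_m\varphi^*$.

*Part (iii).* For $\varphi=e^{Kx}$ we have exactly $q\,\mathcal S_m\varphi=Qe^{(K-\epsilon_m)x}$, where
$$
Q=\frac{\gamma_+}\gamma\left(1-\tfrac32\xi_+e^{-Kh_+}\right)=z\left(1-\tfrac32\xi e^{-Kh}\right)+\mathcal O(\Delta),\qquad
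\epsilon_m=\frac{\log(\xi_+/\xi)-K(h_+-h)}h .
$$
Thus $Q=q(1+\mathcal O(h))$, and $\epsilon_m\asymp1/(hm)\asymp\Delta$ once $Kh$ is small. Dropping the negative term containing $A/m$ gives
$$
dh^2e^{-Kx}\,\mathcal R_m\varphi\le-Q\left(1-e^{-\epsilon_mx}\right)+d\left(e^{Kh}-2+e^{-Kh}\right)+\mathcal O(\Delta).
$$
Since $x\le hm$, the product $\epsilon_mx$ is bounded. Hence $1-e^{-\epsilon_mx}\ge c\Delta x$, and the claim follows. ∎
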